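\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\X}{{\bf X}}
\newcommand{\A}{{\cal A}}
\newcommand{\D}{{\cal D}}
\newcommand{\En}{{\cal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof that the planar Brownian\\ intersection exponents are analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Lawler, Schramm and Werner: for every
positive integer $k$, the intersection exponent $\xi(k,\lambda)$ of planar
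Brownian motion is a real analytic function of $\lambda\in(0,\infty)$.
As in the original argument, $e^{-\xi(k,\lambda)}$ is exhibited as an isolated
simple eigenvalue of a transfer operator. We weight paths by a Dirichlet
energy, so that loss of memory follows from exchanging the ends of two test
functions. Compactness and positivity do the rest. No separation lemma,
up-to-constants estimate, or coupling of conditioned paths is used.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short and self-contained proof that the
intersection exponents of planar Brownian motion are analytic. Fix an integer
$k\ge1$, and consider independent planar Brownian motions $X^1,\dots,X^k,Y$,
the first $k$ starting at $0$ and the last at $1$. Put
\[
\Xi_t=\Prob\bigl[\,Y[0,t]\cap(X^1[0,t]\cup\dots\cup X^k[0,t])=\emptyset
\bigm| X^1,\dots,X^k\,\bigr]
\]
and, for $\lambda>0$,
\[
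\xi(k,\lambda)=-2\lim_{t\to\infty}\frac{\log\E[\Xi_t^\lambda]}{\log t}.
\]
The existence of this limit is well known, and will also come out of the proof.

Using SLE, Lawler, Schramm and Werner \cite{LSW2,LSW3} showed that
\begin{equation}\label{formula}
\xi(k,\lambda)=\frac{(\sqrt{24k+1}+\sqrt{24\lambda+1}-2)^2-4}{48}
\end{equation}
when $\lambda\ge1$. To reach smaller values of $\lambda$, they proved in
\cite{LSWan} the following theorem, which is the subject of this paper.

\begin{theorem}\label{main}
For every integer $k\ge1$, the exponent $\xi(k,\lambda)$ is a real analytic
function of $\lambda\in(0,\infty)$.
\end{theorem}

We recall its main consequence, also from \cite{LSWan}.

\begin{corollary}
Formula \eqref{formula} holds for every $\lambda>0$. Almost surely, the outer
boundary of a planar Brownian path on $[0,1]$ has Hausdorff dimension $4/3$.
\end{corollary}

\begin{proof}
The first statement is analytic continuation. By \cite{Lfront,Lstrict}, the
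dimension is $2-\lim_{\lambda\searrow0}\xi(2,\lambda)$.
\end{proof}

The proof in \cite{LSWan}, modeled on Ruelle's treatment of one-dimensional
lattice systems \cite{R}, realizes $e^{-\xi(k,\lambda)}$ as an isolated simple
eigenvalue of an operator acting on functions of the paths. It has three
substantial ingredients. The first is a group of estimates proved separately
in \cite{Lstrict,LSWup}, including the separation lemma and up-to-constants
bounds on non-intersection probabilities. The second is a coupling of
$h$-processes in two slit domains, and the third is a coupling of weighted
Brownian paths. The same plan was later followed for random walks on cylinders
\cite{V} and for Brownian motion in three dimensions \cite{G}.

We keep from \cite{LSWan} the transfer operator, the type of norm, and the
final appeal to perturbation theory, and we dispense with all three
ingredients. Section~\ref{s.op} defines the operator, with weights given by an
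extremal distance $L$. Extremal distance has been used for these exponents
since \cite{LW}; see also \cite{LSWup}. The point here is to regard $L$ as an
infimum of Dirichlet energies. In Section~\ref{s.L} we cut and paste test
functions to show that distant parts of the paths contribute to $L$
additively, up to an exponentially small error. The computation is a form of
the Saint-Venant principle for elliptic equations. Section~\ref{s.an} deduces
that the operator is analytic and satisfies an inequality of Doeblin--Fortet
type \cite{DF,H}. In Section~\ref{s.eig} the leading eigenvalue is shown to be
isolated by compactness, and simple by a positivity argument in the manner of
Krein and Rutman \cite{KR}. The compactness comes from the classical principle,
going back to Dunford and Pettis, that products of integral operators with
bounded kernels are compact; see \cite{FRS} for a similar argument.

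Besides classical properties of Brownian motion and conformal maps, the proof
quotes only two textbook facts of spectral theory, stated in
Section~\ref{s.op}. Unlike \cite{LSWan}, we do not prove that the rest of the
spectrum lies in a smaller disk, since the theorem does not need it.

Throughout, $c$ and $C$ are positive constants that may depend on $k$ and
$\lambda$ and may change from line to line. Points of the plane are written
$\zeta=x+iy$, and a vertical line $\{x=a\}$ is called \emph{level} $a$.

\section{The operator}\label{s.op}

We work in logarithmic coordinates, in which circles about the origin become
levels. For a compact set $K\subset\C$, let $S(K)$ be the smallest closed
vertical strip containing $K$. The \emph{translates} of $K$ are the sets
$K^{(j)}=K+2\pi ij$, $j\in\mathbb Z$. A \emph{test function} for $K$ is a
Lipschitz function $v:S(K)\to\R$ such that
\[
v(\zeta+2\pi i)=v(\zeta)+1,\qquad v=0\hbox{ on }K .
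\]
Its energy $\En(v)$ is the integral of $|\nabla v|^2$ over
$S(K)\cap\{0<y<2\pi\}$. Define
\[
L(K)=\pi\inf_v\En(v),
\]
with $L(K)=\infty$ if there is no test function. Clearly $L$ is translation
invariant and increases with $K$.

Our sets $K$ will be connected finite unions of paths, not contained in one
level. Call such a set \emph{admissible} if its translates are disjoint, or
equivalently if $L(K)<\infty$. Admissibility is preserved by small uniform
perturbations of the paths that keep their union connected. Moreover $L$ is
upper semicontinuous, hence Borel, because the infimum may be restricted to
test functions that vanish near $K$.

Let $\Gamma$ be the set of $k$-tuples $\gamma$ of continuous paths with the
following properties: they have a common starting point in $\{x<0\}$, each ends
at its first visit to level $0$, the first one ends at the point $0$, and their
union is admissible. We write $\gamma$ for the union as well. The distance
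between two paths is the difference of their durations plus the uniform
distance between the stopped paths; this metric is separable. For an integer
$m\ge1$, let $\gamma_m$ be the tuple obtained by deleting the part of each path
before its first visit to $\{x\ge-m\}$.

For a bounded Borel function $f:\Gamma\to\C$, let $\|f\|=\sup|f|$ and
\[
\var_mf=\sup\bigl\{|f(\gamma)-f(\gamma')|:\gamma_m=\gamma'_m\bigr\},\qquad
\|f\|_u=\|f\|+\sup_{m\ge1}e^{um}\var_mf .
\]
Let $\A_u$ be the Banach space of those $f$ with $\|f\|_u<\infty$, and let
$N_u$ denote the operator norm on $\A_u$.

Extend the paths of $\gamma\in\Gamma$ by independent Brownian motions, each
stopped on reaching level $n$. Call the resulting tuple $\tilde\gamma^n$, and
let $\bar\gamma^n$ be the same tuple shifted so that its first path ends at
$0$. Set
\[
\psi_n=L(\tilde\gamma^n)-L(\gamma)\in[0,\infty].
\]
Thus $\bar\gamma^n\in\Gamma$ exactly when $\psi_n<\infty$. For $\Re z>0$, define
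\[
T_zf(\gamma)=\E\bigl[e^{-z\psi_1}f(\bar\gamma^1)\bigr],
\]
where the integrand is $0$ if $\psi_1=\infty$. By the strong Markov property,
$T_z^nf(\gamma)=\E[e^{-z\psi_n}f(\bar\gamma^n)]$.

\begin{proposition}\label{OK}
There is a $u>0$ for which the following hold.
\begin{itemize}
\item[(i)] The map $z\mapsto T_z$ is analytic from $\{\Re z>0\}$ to the bounded
operators on $\A_u$.
\item[(ii)] For each $\lambda>0$, the number $e^{-\xi(k,\lambda)}$ is positive,
and is an isolated point of the spectrum of $T_\lambda$ whose spectral
projection has rank one.
\end{itemize}
\end{proposition}

We use two facts about bounded operators on a complex Banach space.
\begin{itemize}
\item[(S1)] \cite[VII.6.9]{DS}. Let $T_z$ be analytic near $z=\lambda$, and let
$\rho$ be an isolated spectral point of $T_\lambda$ with a spectral projection
of rank one. Then $\rho$ has a neighborhood which, for $z$ near $\lambda$,
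contains exactly one spectral point of $T_z$, and this point is analytic in $z$.
\item[(S2)] \cite[VIII.8.2]{DS}. If some power $T^n$ is at distance less than
$\rho^n$ from a compact operator, then every spectral point of $T$ of modulus
at least $\rho$ is isolated and has a spectral projection of finite rank. In
particular, it is an eigenvalue and a pole of the resolvent.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{OK}]
By H\"older's inequality, $\xi(k,\cdot)$ is concave, and therefore continuous
on $(0,\infty)$. So for real $z$ near $\lambda$, the spectral point
$e^{-\xi(k,z)}$ of $T_z$ lies in the neighborhood given by (S1), and coincides
with the analytic function given there.
\end{proof}

\section{Estimates on extremal distance}\label{s.L}

This section is deterministic, and its constants are absolute.

\subsection{Comparison with harmonic measure}

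Let $K$ be admissible and $S=S(K)$. Each translate $K^{(j)}$ joins the two
sides of $S$, and so separates $S$. For $j'>j$, the connected set $K^{(j')}$
lies in the upper unbounded component of $S\setminus K^{(j)}$, since its
highest point does. For $j'<j$ it lies in the lower one. Consequently:
\begin{itemize}
\item[(T1)] The closure of a component of $S\setminus\bigcup_jK^{(j)}$ meets
either one translate or two consecutive ones.
\item[(T2)] Two points of $K$ on the same side of $S$ are less than $2\pi$ apart.
\end{itemize}
Exactly one component has both $K$ and $K^{(1)}$ on its boundary. Its interior
$O$ is a simply connected domain, bounded by a segment of each side of $S$ and
by parts of $K$ and $K^{(1)}$. A test function may be taken constant on every
component that does not contain a translate of $O$. Hence, by the Dirichlet
principle, $L(K)$ is $\pi$ times the extremal distance in $O$ between the two
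segments (see \cite[Chapter 4]{A}). In other words, $O$ can be mapped
conformally onto the rectangle $(0,L(K))\times(0,\pi)$ so that the segments go
to the vertical sides.

For $K$ admissible or not, let $Z(K)$ be the probability that Brownian motion
from $0$ reaches the circle of radius $\max_{\zeta\in K}|e^\zeta|$ about $0$
without hitting $\exp K$.

\begin{lemma}\label{ZL}
We have $Z(K)\le Ce^{-L(K)}$. If the part of $K$ within distance $1$ of the
left side of $S(K)$ is a horizontal unit segment, then also
$Z(K)\ge ce^{-L(K)}$.
\end{lemma}

\begin{proof}
If $K$ is not admissible, then $\exp K$ contains a loop winding around $0$, and
both sides vanish. Otherwise write $L=L(K)$, and let $h(\zeta)$ be the
probability defining $Z(K)$ when the Brownian motion starts from $e^\zeta$. Let
$M$ be the supremum of $h$ on the left side of $S$, so that $Z(K)\le M$.

For the upper bound we may assume $L\ge2$. Seen from any point of the segment
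$\{1\}\times(0,\pi)$, the left side of the rectangle has harmonic measure at
most an absolute constant $\kappa<1$, and the right side at most $Ce^{-L}$. So
$h\le\kappa M+Ce^{-L}$ on the corresponding crosscut of $O$. Any path that
crosses $S$ and avoids the translates of $K$ meets a translate of this
crosscut. Therefore $M\le\kappa M+Ce^{-L}$, which gives the bound.

For the lower bound, $O$ begins with a $1\times2\pi$ rectangle. Seen from its
center $\zeta_0$, the left, upper and lower sides of $O$ each have harmonic
measure at least $c$. So the image $x_0+iy_0$ of $\zeta_0$ in
$(0,L)\times(0,\pi)$ satisfies $x_0\ge c$ and $\sin y_0\ge c$. By the maximum
principle, $h(\zeta_0)\ge\sinh x_0\,\sin y_0/\sinh L\ge ce^{-L}$. Harnack's
inequality gives $Z(K)\ge c\,h(\zeta_0)$.
\end{proof}

\subsection{Exchanging ends}

The next lemma takes the place of the coupling of $h$-processes. Put
$q=1+\pi^{-2}$.

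\begin{lemma}\label{exchange}
Let $\Sigma$ be an open vertical strip of width $2\ell$, where $\ell\ge1$ is an
integer. Let $K$ and $K'$ be admissible sets that cross $\Sigma$ and agree in
$\Sigma$. Let $H$ and $H'$ be obtained from $K$ and $K'$ by exchanging their
parts to the right of $\Sigma$. Then
\[
L(H)+L(H')\le L(K)+L(K')+C\ell q^{-\ell}.
\]
\end{lemma}

\begin{proof}
Assume $\Sigma=\{|x|<\ell\}$. Let $v,v'$ be test functions for $K,K'$, and put
$d=v-v'$ on $\Sigma$. This function is $2\pi i$-periodic, and all integrals
below are over one period.

We may assume that $|d|\le2$. Indeed, on each component in (T1), truncate $v$
to the interval spanned by the indices of the adjacent translates, and do the
same for $v'$. This gives test functions of no greater energy. From a point
$\zeta\in\Sigma$, move upward until first meeting a translate of $K$. Its index
$j$ is the same for $K$ and $K'$, and $v(\zeta),v'(\zeta)\in[j-1,j+1]$.

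Every level in $\Sigma$ meets $K$, where $d$ vanishes. So Wirtinger's
inequality gives $\int d^2\,dy\le4\int(\partial_yd)^2\,dy$ on each such level.
Writing $A_j=\int_{|x|<j}d^2$, we have
\begin{equation}\label{wirt}
\int_{|x|<j}|\nabla d|^2\ge\frac{A_j}4,\qquad A_0=0,\qquad A_\ell\le16\pi\ell .
\end{equation}

Fix $j\in\{0,\dots,\ell-1\}$. Let $\theta(x)$ be the odd function equal to $0$
on $[0,j]$, to $-\sin(\frac\pi2(x-j))$ on $[j,j+1]$, and to $-1$ beyond. On
$\Sigma$, define
\[
v_\pm=\tfrac12(v+v')\pm\tfrac12\theta d .
\]
Extend $(v_+,v_-)$ by $(v,v')$ to the left of $\Sigma$ and by $(v',v)$ to the
right. Then $v_+$ and $v_-$ are test functions for $H$ and $H'$, and the
parallelogram law gives
\[
\En(v_+)+\En(v_-)-\En(v)-\En(v')
=\frac12\int_\Sigma\bigl(|\nabla(\theta d)|^2-|\nabla d|^2\bigr).
\]
The integrand vanishes for $|x|>j+1$ and equals $-|\nabla d|^2$ for $|x|<j$.
In between, $\theta^2+(2\theta'/\pi)^2=1$, so the integrand is at most
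$\pi^2d^2/4$ by the Cauchy--Schwarz inequality. By \eqref{wirt}, the integral
is therefore at most
\[
\frac{\pi^2}4(A_{j+1}-A_j)-\frac{A_j}4=\frac{\pi^2}4(A_{j+1}-qA_j).
\]
Since $\sum_{j=0}^{\ell-1}q^{-j}(A_{j+1}-qA_j)=q^{1-\ell}A_\ell$, we can choose
$j$ so that $A_{j+1}-qA_j\le q^{1-\ell}A_\ell\le16\pi\ell q^{1-\ell}$. Now take
the infimum over $v$ and $v'$.
\end{proof}

\section{Analyticity}\label{s.an}

Fix $\lambda>0$, write $T=T_\lambda$, and set
\[
a_n=\|T^n1\|,\qquad \rho=\lim_{n\to\infty}a_n^{1/n},\qquad
b_n=\sum_{j=0}^{n-1}a_ja_{n-1-j}.
\]
The limit exists because $a_n$ is submultiplicative. We have
$a_n\le a_{n-1}\le b_n$ and $b_n^{1/n}\to\rho$.

Let $\sigma\in\Gamma$ consist of $k$ copies of the segment $[-2,0]$. With
probability at least $e^{-Cn}$, the extension of $\sigma$ to level $n$ stays in
$\{x>-1,\ |y|<1\}$. A test function depending only on $y$ then shows that
$\psi_n\le Cn$. Hence $\rho>0$.

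\subsection{Loss of memory}

By \emph{step} $j$ we mean the parts of the extending Brownian motions between
their first visits to levels $j$ and $j+1$. Let $\D_n(M)$ be the event that
steps $0,\dots,n-1$ all stay in $\{x>-M\}$. When $\gamma_m=\gamma'_m$, we extend
$\gamma$ and $\gamma'$ by the same Brownian motions, and write $\psi_n'$ for the
quantity associated with $\gamma'$.

\begin{lemma}\label{two}
There are $u>0$ and $C$, depending only on $k$, such that:
\begin{itemize}
\item[(i)] If $\gamma_m=\gamma'_m$ and $1\le M\le m-2$, then on $\D_n(M)$ either
$\psi_n=\psi'_n=\infty$ or $|\psi_n-\psi_n'|\le Ce^{-2u(m-M)}$.
\item[(ii)] For $\gamma\in\Gamma$, bounded $f\ge0$, $0\le j<n$ and $M\ge0$,
\[
\E\bigl[e^{-\lambda\psi_n}f(\bar\gamma^n);\ \hbox{step $j$ meets }\{x\le-M\}\bigr]
\le Ce^{-2u(j+M)}\,a_j\,\|T^{n-1-j}f\| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $\gamma\ne\gamma'$. Then both start in $\{x\le-m\}$, and as
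sets they agree in $\{x>-m\}$. Suppose $\psi_n<\infty$. Apply
Lemma~\ref{exchange} to $K=\tilde\gamma^n$ and $K'=\gamma'$, in a strip
$\Sigma\subset\{-m<x<-M\}$ with $\ell=\lfloor(m-M)/2\rfloor$. On $\D_n(M)$ we
have $H=\gamma$ and $H'=\tilde\gamma'{}^n$, so
$\psi_n'\le\psi_n+C\ell q^{-\ell}$. The roles of $\gamma$ and $\gamma'$ can be
reversed.

(ii) Between its first visits to levels $-l$ and $-l-1$, a Brownian motion from
level $0$ meets its own translate with a fixed positive probability,
independently of its past. So it reaches level $-M$ with an admissible trace
with probability at most $Ce^{-cM}$. Given the earlier steps, the probability
that step $j$ meets $\{x\le-M\}$ and $\psi_{j+1}<\infty$ is thus at most
$Ce^{-c(j+M)}$. Apply the strong Markov property at levels $j$ and $j+1$, and
use $\psi_{j+1}\ge\psi_j$.
\end{proof}

This fixes $u$ for the rest of the paper.

\begin{lemma}\label{DF}
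For $\Re z=\lambda$, $n\ge1$ and $f\in\A_u$,
\begin{equation}\label{LY}
\|T_z^nf\|_u\le C\,b_n\bigl(\|f\|+e^{-un}\|f\|_u\bigr),
\end{equation}
where $C$ is locally bounded in $z$.
\end{lemma}

\begin{proof}
Let $\gamma_m=\gamma_m'$. We claim that
\[
\E\bigl|e^{-z\psi_n}-e^{-z\psi_n'}\bigr|\le Cb_ne^{-um}.
\]
For $m\le3$ the left side is at most $2a_n$. For $m\ge4$, take $M=m/2$. On
$\D_n(M)$ the difference is at most $Ce^{-um}e^{-\lambda\psi_n}$, by
Lemma~\ref{two}(i). Off this event, bound the two terms separately, summing
Lemma~\ref{two}(ii) over $j$ with $f=1$. This proves the claim.

Since $(\bar\gamma^n)_{m+n}=(\bar\gamma'{}^n)_{m+n}$, it follows that
\[
\var_m(T_z^nf)\le Cb_ne^{-um}\|f\|+a_n\var_{m+n}f .
\]
Together with $\|T_z^nf\|\le a_n\|f\|$, this gives \eqref{LY}.
\end{proof}

\subsection{Proof of Proposition \ref{OK}(i)}

Since $b_1=1$, Lemma~\ref{DF} shows that $N_u(T_z)$ is locally bounded in
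$\{\Re z>0\}$. For fixed $f$ and $\gamma$, the function $z\mapsto T_zf(\gamma)$
is analytic. Let $U_jf(\gamma)$ be its $j$th Taylor coefficient at $z_0$, and
let $0<r<\Re z_0$. Cauchy's estimates, applied to $T_zf(\gamma)$ and to
$T_zf(\gamma)-T_zf(\gamma')$, give $N_u(U_j)\le Cr^{-j}$. Hence
$T_z=\sum_j(z-z_0)^jU_j$ in operator norm for $|z-z_0|<r$. \qed

\section{The leading eigenvalue}\label{s.eig}

By \eqref{LY}, we have $a_n\le N_u(T^n)\le Cb_n$, so the spectral radius of $T$
on $\A_u$ is $\rho$. We show that $\rho$ is an isolated simple eigenvalue, and
then that $\rho=e^{-\xi(k,\lambda)}$.

\subsection{Compactness}

We first fix a way of forgetting the past: a Borel map $\pi_m:\Gamma\to\Gamma$
such that $\pi_m\gamma$ depends only on $\gamma_m$ and
$(\pi_m\gamma)_m=\gamma_m$. If $\gamma_m\in\Gamma$, let $\pi_m\gamma=\gamma_m$.
Otherwise, enumerate the $k$-tuples of polygonal paths with a common first
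vertex and with rational vertices in $\{x<-m\}$, and attach each tuple to
$\gamma_m$ by $k$ further segments. Some tuple produces an element of $\Gamma$,
because admissibility is stable under perturbation. Let $\pi_m\gamma$ be the
first element so produced.

Next, start $k$ independent Brownian motions at $0,iy_2,\dots,iy_k$, where
$(y_2,\dots,y_k)$ is distributed according to Lebesgue measure on
$(-2\pi,2\pi)^{k-1}$. Stop them at level $m$, and shift the tuple so that its
first path ends at $0$. This defines a finite measure $\Q_m$.

For $n>m$ and any $\gamma\in\Gamma$, the law of $(\bar\gamma^n)_m$ restricted to
$\{\psi_n<\infty\}$ is at most $\Q_m$. Indeed, the heights at which the paths
reach level $n-m$ are independent Cauchy variables with densities less than
$1$, and by (T2) they differ by less than $2\pi$ on this event. So if $f$ is
bounded and depends only on $\gamma_m$, then
\begin{equation}\label{kernel}
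T^nf(\gamma)=\int f\,p_\gamma\,d\Q_m,\qquad 0\le p_\gamma\le1,
\end{equation}
with $p_\gamma$ independent of $f$. Here $f$ is regarded as a function of
$\gamma_m$, and is set to $0$ on tuples not of this form.

\begin{lemma}\label{qc}
The number $\rho$ is a pole of the resolvent of $T$.
\end{lemma}

\begin{proof}
For $n\ge2$, let $\Pi f=f\circ\pi_{n-1}$ and $A=T^n\Pi$. Then $N_u(\Pi)\le1$ and
$\|f-\Pi f\|\le e^{-u(n-1)}\|f\|_u$. So \eqref{LY} gives $N_u(A)\le Cb_n$ and
$N_u(T^n-A)\le Cb_ne^{-un}$. Consequently
\[
N_u(T^{3n}-A^3)\le Cb_n^3e^{-un},
\]
which is less than $\rho^{3n}$ for large $n$. Fix such an $n$.

The operator $A^3$ is compact. To see this, let $(f_j)$ be bounded in $\A_u$,
and pass to a subsequence along which $\Pi f_j$ converges weakly in
$L^2(\Q_{n-1})$. By \eqref{kernel}, $Af_j$ converges pointwise and boundedly.
By \eqref{kernel} and dominated convergence, $A^2f_j$ converges uniformly.
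Finally, $\|\Pi f\|_u\le(1+2e^{un})\|f\|$ for all bounded $f$, so $A^3f_j$
converges in $\A_u$.

By (S2), every spectral point of modulus $\rho$ is a pole and an eigenvalue.
There is at least one such point, and a corresponding eigenfunction $f$
satisfies $T^j|f|\ge\rho^j|f|$. So for $s>\rho$,
\[
(s-T)^{-1}|f|=\sum_{j\ge0}s^{-j-1}T^j|f|\ge\frac{|f|}{s-\rho}.
\]
Thus $\rho$ itself is in the spectrum.
\end{proof}

\subsection{Positivity}

\begin{lemma}\label{pos}
Suppose $f\in\A_u$ is nonnegative, not identically zero, and $Tf=\rho f$. Then
there are an integer $N$ and a strictly positive Borel function $g$ on
$\Gamma$, depending only on $\gamma_3$, such that for all $\gamma\in\Gamma$ and
$n\ge N$,
\begin{equation}\label{lower}
f(\gamma)\ge\rho^{-n}\,
\E\bigl[e^{-\lambda\psi_n}f(\bar\gamma^n);\,\D_n(1)\bigr]\ge g(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from $T^nf=\rho^nf$. For the second, we find a set
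of final pieces on which $f$ is positive, and show that it can be reached from
every $\gamma$. Constants may depend on $f$.

\medskip\noindent{\sc Step 1.}
Since $\sum_ja_j\rho^{-j}e^{-uj}<\infty$, summing Lemma~\ref{two}(ii) gives
\begin{equation}\label{return}
\rho^{-n}\,\E\bigl[e^{-\lambda\psi_n}f(\bar\gamma^n);\
\hbox{some step $j\in[j_0,n)$ meets }\{x\le-M\}\bigr]\le C_1e^{-u(j_0+M)}
\end{equation}
for all $\gamma$, $n$ and $j_0,M\ge0$. Put $C_2=C_1+\|f\|_u$ and
\[
\phi=(f\circ\pi_m-C_2e^{-um})^+ .
\]
This function depends only on $\gamma_m$. By \eqref{return} with $j_0=0$ and
$M=m$, for all $n\ge0$,
\begin{equation}\label{phi}
f(\gamma)-2C_2e^{-um}\le\phi(\gamma)\le
\rho^{-n}\,\E\bigl[e^{-\lambda\psi_n}f(\bar\gamma^n);\,\D_n(m)\bigr].
\end{equation}

Take a $\gamma$ with $f(\gamma)>0$, and let $\cal F$ be the event that steps
$m,\dots,2m-1$ of its extension stay in $\{x>0\}$. By \eqref{return} and
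\eqref{phi},
\[
\rho^{-2m}\,\E\bigl[e^{-\lambda\psi_{2m}}\phi(\bar\gamma^{2m});\,{\cal F}\bigr]
\ge f(\gamma)-C_1e^{-um}-2C_2e^{-um}a_{2m}\rho^{-2m}.
\]
Fix $m$ so large that the right side is positive. Let $\nu$ be the law of
$(\bar\gamma^{2m})_m$ restricted to the event
${\cal F}\cap\{\psi_{2m}<\infty,\ \phi(\bar\gamma^{2m})>0\}$. Then
$0\ne\nu\le\Q_m$. Choose an outcome in this event for which
$(\bar\gamma^{2m})_m$ lies in the support of $\nu$, and put
$\beta=\bar\gamma^{2m}\in\Gamma$. It has two properties:
\begin{itemize}
\item[(a)] The leftmost points of $\beta$ do not lie on $\beta_m$.
\item[(b)] Every neighborhood of $\beta_m$ meets $\{\phi>0\}$ in a set of
positive $\Q_m$-measure.
\end{itemize}

\noindent{\sc Step 2.}
Fix an integer $N>m$ with $\beta+N\subset\{x>0\}$. We claim that for every
$\gamma\in\Gamma$,
\[
h(\gamma):=\rho^{-N}\,
\E\bigl[e^{-\lambda\psi_N}\phi(\bar\gamma^N);\,\D_N(1)\bigr]>0 .
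\]
Let $\Delta$ be the convex hull of the endpoints of $\gamma$ and one leftmost
point of $\beta+N$, and let $J=\gamma\cup\Delta\cup(\beta+N)$. Each of these
three sets has disjoint translates; for $\Delta$ this follows from (T2). The
intersection of $J$ with any level is contained in one of the three. So $J$ has
disjoint translates, and so does its open $\eps$-neighborhood $J_\eps$ for some
$\eps\in(0,1)$.

Let $U$ be the component of $J_\eps\cap\{-1<x<N-m\}$ containing $\Delta$. By
(a), $U$ contains the paths of $\beta+N$ before their first visits
$w_1,\dots,w_k$ to level $N-m$. Hence it contains the left half of the disk of
radius $\eps$ about each $w_r$. The exit distribution from $U$, seen from the
$r$th endpoint of $\gamma$, therefore has a density bounded below near $w_r$.

Let $\cal G$ be the event that, for each $r$, the $r$th Brownian motion leaves
$U$ within $\eps/2$ of $w_r$, and then stays within $\eps$ of $\beta+N$ until it
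reaches level $N$. On $\cal G$, we have $\psi_N<\infty$ and $\D_N(1)$ holds. By
the strong Markov property, the law of $(\bar\gamma^N)_m$ restricted to $\cal G$
is at least a positive multiple of $\Q_m$ on some neighborhood of $\beta_m$. The
claim now follows from (b).

\medskip\noindent{\sc Step 3.}
By the strong Markov property at level $N$ and the upper bound in \eqref{phi},
the middle term of \eqref{lower} is at least $h(\gamma)$ for $n\ge N$. Now
compare $\gamma$ with $\pi_3\gamma$. On $\D_N(1)$ their values of $\psi_N$ are
both infinite or differ by at most $C$, by Lemma~\ref{two}(i). Their values of
$\phi(\bar\gamma^N)$ are equal, since $N>m$. Hence $h\ge c\,h\circ\pi_3$, and we
take $g=c\,h\circ\pi_3$.
\end{proof}

\subsection{Proof of Proposition \ref{OK}(ii)}

\noindent{\sc Step 1.}
We show that the spectral projection at $\rho$ has rank one. Let $p$ be the
order of the pole, and put
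\[
P=\lim_{s\searrow\rho}(s-\rho)^p(s-T)^{-1},\qquad R=P1 .
\]
The operator $P$ is nonzero, preserves nonnegativity, and satisfies
$PT=TP=\rho P$. It is $(T-\rho)^{p-1}$ times the spectral projection, so
$P^2=0$ unless $p=1$. For real $f$ we have $|Pf|\le\|f\|R$. In particular, $R$
is a nonzero nonnegative eigenfunction.

Let $f$ and $g$ be as in Lemma~\ref{pos}. For small $\delta>0$, the indicator
$\chi\in\A_u$ of $\{g<\delta\}$ satisfies $\int\chi\,d\Q_3\le\rho^4/2$. By
\eqref{lower} and \eqref{kernel},
\begin{equation}\label{chi}
f\ge\delta(1-\chi),\qquad T^4\chi\le\rho^4/2 .
\end{equation}
Thus $P\chi=\rho^{-4}PT^4\chi\le R/2$, and so $Pf\ge\delta R/2$.

Taking $f=R$ shows that $P^2\ne0$. Hence $p=1$, and $P$ is the spectral
projection. Then $Pf=f$ above, so every nonzero nonnegative eigenfunction for
$\rho$ dominates a positive multiple of $R$. Now let $f$ be any real function
in the range of $P$. Since $|f|\le\|f\|R$, there is a smallest real $t$ with
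$tR-f\ge0$. The function $tR-f$ dominates no positive multiple of $R$, so it
vanishes. As the range of $P$ is spanned by real functions, $P$ has rank one.

\medskip\noindent{\sc Step 2.}
It remains to identify $\rho$. Let $\X_n$ be the union of $k$ independent
Brownian paths from $0$ stopped at level $n$, and let $Z_n=Z(\X_n)$. We claim
that for large $n$,
\begin{equation}\label{sandwich}
c\rho^n\le\E[Z_n^\lambda]\le Ca_{n-1}.
\end{equation}
When $\X_1$ is admissible, it is a shift of an element of $\Gamma$. So the upper
bound follows from Lemma~\ref{ZL} by conditioning on $\X_1$. For the lower
bound, regard $\X_n$ as the extension of $\sigma$. On $\D_n(1)$,
Lemma~\ref{ZL} gives $Z_n\ge Z(\tilde\sigma^n)\ge ce^{-\psi_n}$. Hence, by
\eqref{lower} with $f=R$,
\[
\E[Z_n^\lambda]\ge c\,\E\bigl[e^{-\lambda\psi_n};\,\D_n(1)\bigr]
\ge c\,\rho^ng(\sigma)/\|R\| .
\]

Finally, apply $\zeta\mapsto1-\zeta$ to the Brownian motions of the
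introduction, so that $Y$ starts at $0$ and the $X^r$ start at $1$. By conformal
invariance, we may take $\X_n$ to be the union of the paths $\log X^r$ stopped
at level $n$. Then $Z_n$ is the conditional probability that $Y$ avoids the
$X^r$ when all the paths are stopped at radius $e^n$.

Fix $\eps\in(0,1/2)$, and let $n_\pm=\lfloor(\frac12\pm\eps)\log t\rfloor$. Let
$\delta_t$ be the probability that by time $t$ one of the $k+1$ paths has
reached radius $e^{n_+}$, or has failed to reach radius $e^{n_-}$. It decays
faster than every power of $t$. Outside an event of probability at most
$\delta_t$,
\[
Z_{n_+}-\delta_t\le\Xi_t\le Z_{n_-}+\delta_t .
\]
By \eqref{sandwich}, $\E[Z_{n_\pm}^\lambda]=t^{(1/2\pm\eps)\log\rho+o(1)}$, so
the errors are negligible. Letting $\eps\to0$ gives
$\E[\Xi_t^\lambda]=t^{(\log\rho)/2+o(1)}$, that is, $\rho=e^{-\xi(k,\lambda)}$.
This proves Proposition~\ref{OK}, and with it Theorem~\ref{main}. \qed

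\medskip\noindent{\bf Remark.}
An up-to-constants estimate, which is an input in \cite{LSWan}, is here a
consequence. By \eqref{chi} with $f=R$, we have $1\le R/\delta+\chi$, and so
$a_{n+4}\le C\rho^n+\rho^4a_n/2$. Hence $a_n\le C\rho^n$, and \eqref{sandwich}
shows that $e^{n\xi(k,\lambda)}\E[Z_n^\lambda]$ is bounded away from $0$ and
$\infty$.

\end{document}
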